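\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb R}


\begin{document}

\title[A short proof of uniqueness for Ericksen--Leslie]
{A short proof of the uniqueness of weak solutions to the
Ericksen--Leslie system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{76D03, 35D30, 76A15}
\keywords{uniqueness; weak solutions; Ericksen--Leslie system; commutator}

\begin{abstract}
We give a short proof of the theorem of Li, Titi and Xin on uniqueness and
continuous dependence for weak solutions of the general Ericksen--Leslie system
in $\R^2$. The difference of two solutions, smoothed by $(I-\Delta)^{-1/4}$,
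solves a linear system with square integrable forcing, and the basic energy
identity of this system closes the estimate. The only tools are Plancherel's
theorem and the embedding $H^{1/2}\subset L^4$. The Frank coefficients need not
be close to each other.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the uniqueness problem for the two-dimensional flow
of a nematic liquid crystal, in the model of Ericksen \cite{Er} and Leslie
\cite{Le}.

Global weak solutions in two dimensions were constructed by Lin--Lin--Wang
\cite{LLW} and Hong \cite{Hong} for a simplified system, and by Hong--Xin
\cite{HX}, Huang--Lin--Wang \cite{HLW} and Wang--Wang \cite{WW} for more general
ones. Uniqueness for the simplified system is due to Lin--Wang \cite{LW} and
Xu--Zhang \cite{XZ}. For the full system, Li--Titi--Xin \cite{LTX} obtained it by
energy estimates when the Frank coefficients are nearly equal, and
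Wang--Wang--Zhang \cite{WWZ} obtained it for arbitrary Frank coefficients by a
delicate Littlewood--Paley analysis. Our purpose is to give a proof which is
simpler than either of these two.

The system, posed in $\R^2$, reads
\begin{gather}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Div(\sigma^E+\sigma^L),\label{eq1}\\
\Div u=0,\qquad |d|=1,\label{eq2}\\
\partial_td+(u\cdot\nabla)d+\Big(\frac{\lambda_2}{\lambda_1}A-\Omega\Big)d
=-\frac1{\lambda_1}\big(h-(d\cdot h)d\big)
+\frac{\lambda_2}{\lambda_1}(d\cdot Ad)d.\label{eq3}
\end{gather}
Here $u\in\R^2$ is the velocity, $d\in S^2$ the director and $p$ the pressure.
We write $\hat y=(y^1,y^2)$ for $y\in\R^3$. A $2\times2$ matrix $M$ acts on $\R^3$
by $My=(M\hat y,0)$, and $M_s$, $M_a$ are its symmetric and skew-symmetric parts.
We set $(\nabla u)_{ij}=\partial_ju^i$, $A=(\nabla u)_s$ and
$\Omega=(\nabla u)_a$. Repeated indices $i,j,k$ are summed.

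Given Frank coefficients $k_1,k_2,k_3>0$, let $a=\min\{k_1,k_2,k_3\}$. As in
\cite{HX,LTX}, the Oseen--Frank density is normalized as
$W(d,\nabla d)=a|\nabla d|^2+V(d,\nabla d)$, where
\[
V(d,\nabla d)=(k_1-a)(\Div d)^2+(k_2-a)(d\cdot\curl d)^2
+(k_3-a)|d\times\curl d|^2 .
\]
The molecular field, the Ericksen stress and the Leslie stress are
\begin{gather*}
h=\Div\frac{\partial W}{\partial(\nabla d)}-\frac{\partial W}{\partial d},
\qquad
\sigma^E=-(\nabla d)^T\frac{\partial W}{\partial(\nabla d)},\\
\begin{split}
\sigma^L={}&\mu_1(d\cdot Ad)\,\hat d\otimes\hat d+\mu_2\hat N\otimes\hat d
+\mu_3\hat d\otimes\hat N\\
&+\mu_4A+\mu_5(A\hat d)\otimes\hat d+\mu_6\hat d\otimes(A\hat d),
\end{split}
\end{gather*}
with $N=\partial_td+(u\cdot\nabla)d-\Omega d$. The coefficients obey the
conditions of \cite{LTX}:
\begin{gather}
\lambda_1=\mu_2-\mu_3<0,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3),
\label{parodi}\\
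\mu_1-\frac{\lambda_2^2}{\lambda_1}\ge0,\qquad \mu_4>0,\qquad
\mu_5+\mu_6+\frac{\lambda_2^2}{\lambda_1}\ge0.\label{diss}
\end{gather}

Let $H$ and $\mathcal V$ be the spaces of divergence free fields in $L^2(\R^2)$
and $H^1(\R^2)$. Divergence free test fields are dense in both. For a fixed
$b\in S^2$, let $H^k_b=\{d: d-b\in H^k(\R^2),\ |d|=1\}$. We write $\|\cdot\|_r$
for the norm of $L^r(\R^2)$, $\|f\|_{H^s}=\|(I-\Delta)^{s/2}f\|_2$, and
$\int f\,dx$ for the integral over $\R^2$.

\begin{definition}\label{def}
Let $0<T<\infty$ and $(u_0,d_0)\in H\times H^1_b$. A weak solution on $[0,T]$
with these initial data is a pair $(u,d)$ such that

(i) $u\in C([0,T];H)\cap L^2(0,T;\mathcal V)$,
$d\in C([0,T];H^1_b)\cap L^2(0,T;H^2_b)$, and $(u,d)|_{t=0}=(u_0,d_0)$;

(ii) \eqref{eq1} holds against divergence free test fields, and \eqref{eq3} holds
in the sense of distributions.
\end{definition}

\begin{remark}\label{rem1}
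This is the class used in \cite{LTX}. By (i) and Ladyzhenskaya's inequality, $u$
and $\nabla d$ lie in $L^4(\R^2\times(0,T))$. Hence all terms of \eqref{eq3},
including $\partial_td$, lie in $L^2(\R^2\times(0,T))$, as do both stresses, and
\eqref{eq3} holds almost everywhere.
\end{remark}

We prove the following.

\begin{theorem}\label{main}
Let $k_1,k_2,k_3>0$ be arbitrary, and assume \eqref{parodi} and \eqref{diss}. Let
$(u_1,d_1)$ and $(u_2,d_2)$ be weak solutions on $[0,T]$. Put
$w_l=(u_l,\nabla d_l)$ and
\[
m=1+\sum_{l=1}^2(1+\|w_l\|_2)\|w_l\|_{H^1}\in L^2(0,T).
\]
Then $u=u_1-u_2$ and $d=d_1-d_2$ satisfy, for $0\le t\le T$,
\begin{multline}\label{stab}
\|u(t)\|_{H^{-1/2}}^2+\|d(t)\|_{H^{1/2}}^2
+\int_0^t\|(u,\nabla d)\|_{H^{1/2}}^2\,ds\\
\le C\exp\Big(C\int_0^tm^2\,ds\Big)
\big(\|u(0)\|_{H^{-1/2}}^2+\|d(0)\|_{H^{1/2}}^2\big),
\end{multline}
where $C$ depends only on the Frank and Leslie coefficients. In particular, a
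weak solution is determined by its initial data and depends continuously on them.
\end{theorem}

As in \cite{LTX}, existence is taken from \cite{HX,HLW,WW}; the general case is
\cite[Theorem 1.2]{WW} and its proof. For every $(u_0,d_0)\in H\times H^1_b$,
that construction gives a global solution and times
$0=T_0<T_1<\dots<T_{L+1}=\infty$ with the following properties. It is a weak
solution on each compact subinterval of each $[T_n,T_{n+1})$, and at the singular
times $T_1,\dots,T_L$, if there are any, $(u,d-b)$ equals its weak limit from the
left in $L^2\times H^1$. Applying Theorem \ref{main} on these intervals in turn,
we see that there is exactly one such global solution, and that every weak
solution with the same data is a restriction of it.

Let us describe the proof. The difference of two solutions has to be estimated
below the level of the basic energy, as was observed in \cite{LTX,WWZ}. In
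\cite{LTX} this is done in $H^{-1}\times L^2$. There $h$ and $\sigma^L$ are split
into main parts and perturbations, the coupling terms of the main parts are
integrated by parts one at a time until they cancel, and the perturbations are
absorbed by assuming that $\max_ik_i-a$ is small. We instead apply the operator
\[
J=(I-\Delta)^{-1/4}
\]
to the whole system for the difference. All lower order terms belong to
$L^{4/3}$, which $J$ maps to $L^2$, and a single elementary inequality moves $J$
past all the coefficients. What is left is a linear system with forcing in $L^2$.
In its energy identity the coupling terms cancel pointwise. Thus no splitting,
smallness condition or dyadic decomposition is needed.

Several ingredients have precedents. The closest is \cite{WWZ}, to which we owe
the idea of measuring the difference in a weak metric adapted to the Oseen--Frank
energy. The level $H^{-1/2}\times H^{1/2}$ was used, together with
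Littlewood--Paley theory, by De Anna--Zarnescu \cite{DZ} for the $Q$-tensor system
and by De Anna--Wu \cite{DW} for the Ginzburg--Landau approximation of
\eqref{eq1}--\eqref{eq3}. Lemma \ref{lem1} below is the algebra behind the basic
energy law, cf.\ \cite{HLW,LTX,WW}, and Lemma \ref{lem2} is an elementary relative
of the Kato--Ponce estimates \cite{KP}. Both are proved in full.

\begin{remark}\label{rem2}
(i) The continuous dependence in \cite{LTX} is likewise a Gronwall estimate whose
constant involves the norms of both solutions. It is stated in
$H^{-1}\times L^2$. By interpolation, this norm and ours define the same topology
on bounded subsets of $L^2\times H^1$.

(ii) The existence assertion in \cite[Theorem 1.1]{LTX} has to be read with
singular times allowed, as above. Indeed, let $k_1=k_2=k_3$, $u=0$, and let
$d=(\frac{x}{|x|}\sin\phi,\cos\phi)$, $\phi=\phi(|x|,t)$, solve
$\partial_td=-\frac{2a}{\lambda_1}(\Delta d+|\nabla d|^2d)$. Then
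$\Div(\sigma^E+\sigma^L)$ is a radial field, hence a gradient, so that
\eqref{eq1}--\eqref{eq3} hold. Such harmonic map flows can concentrate energy in
finite time \cite{RS}, and continuity in $H^1_b$ is then lost.
\end{remark}

We close this section by rewriting the director equation and the molecular field.
Let $\gamma=-1/\lambda_1>0$ and $P=I-d\otimes d$. Equation \eqref{eq3} says that
$N=\gamma P(h+\lambda_2Ad)$, that is,
\begin{equation}\label{dir}
\partial_td+(u\cdot\nabla)d=B(d)\nabla u+\gamma Ph,\qquad
B(d)M:=M_ad+\gamma\lambda_2PM_sd .
\end{equation}

Put $w=(u,\nabla d)$. The symbol $q(d,w)$ will stand for any quadratic form in
$w$, vector or matrix valued, whose coefficients are polynomials in $d$. The terms
$u\otimes u$, $(u\cdot\nabla)d$, $\sigma^E$ and $\partial W/\partial d$ are of
this kind. For $X\in\R^{3\times2}$ write $V(d,X)=\frac12G(d)X:X$, with $G(d)$
symmetric and nonnegative, and set $K(d)=2aI+PG(d)P$. Then $K(d)$ is symmetric,
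polynomial in $d$, and
\begin{equation}\label{Kpos}
K(d)X:X\ge2a|X|^2 .
\end{equation}
The constraint $|d|=1$ gives $P\nabla d=\nabla d$, and so
$K(d)\nabla d=P\,\partial W/\partial(\nabla d)$. By the product rule,
\begin{equation}\label{Ph}
Ph=\Div(K(d)\nabla d)+q(d,w)=K_{ij}(d)\partial_i\partial_jd+q(d,w),
\end{equation}
where $K_{ij}$, $i,j=1,2$, are the $3\times3$ blocks of $K$.

\section{Proof of Theorem \ref{main}}

The operator $J$ is self-adjoint, commutes with derivatives, and is an isometry
from $H^s$ onto $H^{s+1/2}$. We use the Sobolev embedding
$H^{1/2}(\R^2)\subset L^4(\R^2)$ in the equivalent forms
\begin{equation}\label{sob}
\|f\|_4\le C\|f\|_{H^{1/2}},\qquad \|Jf\|_4\le C\|f\|_2,\qquad
\|Jf\|_2\le C\|f\|_{4/3}.
\end{equation}

We need two lemmas. The first is purely algebraic and is verified in the
Appendix.

\begin{lemma}\label{lem1}
There is a linear map $\mathcal A(d)$ on $2\times2$ matrices, polynomial in $d$,
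with $\mathcal A(d)M:M\ge\mu_4|M_s|^2$, such that every weak solution satisfies
\[
\sigma^L=\mathcal A(d)\nabla u-B(d)^*Ph .
\]
Here $B(d)^*$ is the adjoint of the map $B(d):\R^{2\times2}\to\R^3$ in
\eqref{dir}.
\end{lemma}

\begin{lemma}\label{lem2}
If $c$ is the sum of a constant and a function in $H^2$, and $f\in L^2$, then
\[
\|J(cf)-cJf\|_2\le C\|\nabla c\|_{H^{1/2}}\|f\|_{H^{-1}} .
\]
\end{lemma}

\begin{proof}
Constants commute with $J$, so we may take $c\in H^2$. Denote the Fourier
transform by a tilde, and let $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Up to a
constant factor, the transform of $J(cf)-cJf$ is
$\int(\langle\xi\rangle^{-1/2}-\langle\eta\rangle^{-1/2})
\tilde c(\xi-\eta)\tilde f(\eta)\,d\eta$, and
\[
\big|\langle\xi\rangle^{-1/2}-\langle\eta\rangle^{-1/2}\big|
=\frac{|\langle\xi\rangle-\langle\eta\rangle|}
{\langle\xi\rangle^{1/2}\langle\eta\rangle^{1/2}
(\langle\xi\rangle^{1/2}+\langle\eta\rangle^{1/2})}
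\le\frac{|\xi-\eta|}{\langle\xi\rangle^{1/2}\langle\eta\rangle}.
\]
Let $c_*$ and $f_*$ be the functions with transforms $|\xi||\tilde c|$ and
$\langle\xi\rangle^{-1}|\tilde f|$. By Plancherel's theorem, \eqref{sob} and
H\"older's inequality,
\[
\|J(cf)-cJf\|_2\le\|J(c_*f_*)\|_2\le C\|c_*\|_4\|f_*\|_2
\le C\|\nabla c\|_{H^{1/2}}\|f\|_{H^{-1}}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\sigma_l=\sigma^E_l+\sigma^L_l-u_l\otimes u_l$, so that
$\partial_tu_l=\Div\sigma_l$ in $L^2(0,T;\mathcal V')$. By Lemma \ref{lem1},
\eqref{dir} and \eqref{Ph}, for $l=1,2$,
\begin{align*}
\sigma_l&=\mathcal A(d_l)\nabla u_l
-B(d_l)^*K_{ij}(d_l)\partial_i\partial_jd_l+q(d_l,w_l),\\
\partial_td_l&=B(d_l)\nabla u_l
+\gamma K_{ij}(d_l)\partial_i\partial_jd_l+q(d_l,w_l).
\end{align*}
We abbreviate this pair of identities as
\begin{equation}\label{sys}
(\sigma_l,\partial_td_l)=F(d_l)\nabla w_l+q(d_l,w_l),
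\end{equation}
where $F$ is a matrix of polynomials.

We have $\|\nabla w_l\|_2\le m$ and
$\|w_l\|_4^2\le C\|w_l\|_2\|w_l\|_{H^1}\le Cm$, and hence
$\|\partial_td_l\|_2\le Cm$ by \eqref{sys}. If $c$ is one of the entries of
$F(d_1)$ or $K(d_1)$, then $|\nabla c|\le C|\nabla d_1|$, and
$|\nabla^2c|\le C|\nabla^2d_1|$ because $|\nabla d_1|^2=-d_1\cdot\Delta d_1$. So
$c$ is admissible in Lemma \ref{lem2} for a.e.\ $t$, and
\begin{equation}\label{coef}
\|\nabla c\|_{H^{1/2}}^2\le\|\nabla c\|_2\|\nabla c\|_{H^1}\le Cm,\qquad
\|\partial_tc\|_2\le Cm .
\end{equation}

From now on $u,d,w,\sigma$ denote the differences $u_1-u_2$, $d_1-d_2$,
$w_1-w_2$, $\sigma_1-\sigma_2$, while $\mathcal A,B,K,F$ without an argument are
evaluated at $d_1$. Set
\begin{gather*}
v=Ju,\qquad e=Jd,\qquad z=\Div(K\nabla e)-e,\\
E=\int\big(|v|^2+|e|^2+K\nabla e:\nabla e\big)dx,\qquad
R=m^{1/2}\|w\|_2+mE^{1/2}.
\end{gather*}
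Then $Jw=(v,\nabla e)$, and by \eqref{Kpos}, $E$ is comparable to
$\|u\|_{H^{-1/2}}^2+\|d\|_{H^{1/2}}^2$. The quantity $R$ will bound every error
term. By \eqref{sob} and \eqref{coef},
\begin{equation}\label{L4}
\|d\|_4\le CE^{1/2},\qquad \|\nabla e\|_4\le C\|w\|_2,\qquad
\|\nabla K\|_4\|\nabla e\|_4+\|e\|_2\le CR .
\end{equation}

\emph{Step 1: the linear system.}
Subtracting the identities \eqref{sys} gives $(\sigma,\partial_td)=F\nabla w+r$,
where, since polynomials are Lipschitz on the unit ball,
\[
|r|\le C(|w_1|+|w_2|)|w|+C(|\nabla w_2|+|w_2|^2)|d| .
\]
Therefore
\[
\|Jr\|_2\le C\|r\|_{4/3}\le C\big(m^{1/2}\|w\|_2+m\|d\|_4\big)\le CR .
\]
By Lemma \ref{lem2} and \eqref{coef},
\[
\|J(F\nabla w)-F\nabla Jw\|_2\le Cm^{1/2}\|\nabla w\|_{H^{-1}}\le CR,
\]
and $\|K_{ij}\partial_i\partial_je-z\|_2\le CR$ by \eqref{L4}. Applying $J$ to
$(\sigma,\partial_td)$ and writing out $F$, we conclude that
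\begin{equation}\label{lin}
J\sigma=\mathcal A\nabla v-B^*z+f,\qquad
\partial_te=B\nabla v+\gamma z+g,
\end{equation}
with $\|f\|_2+\|g\|_2\le CR$.

\emph{Step 2: its energy identity.}
Since $\partial_tv=\Div J\sigma$ in $\mathcal V'$ and $K$ is symmetric, $E$ is
absolutely continuous and
\begin{equation}\label{en}
\frac12E'=-\int J\sigma:\nabla v\,dx-\int z\cdot\partial_te\,dx
+\frac12\int(\partial_tK)\nabla e:\nabla e\,dx .
\end{equation}
Indeed, if $v$, $e$ and $J\sigma$ are mollified in $x$, the time-integrated form
of \eqref{en} follows from the product rule. The mollification can be removed
because $J\sigma$, $\nabla v$, $\partial_te$, $\nabla^2e$, $\partial_tK$ are in
$L^2$, and $\nabla e$, $\nabla K$ are in $L^4$, on $\R^2\times(0,T)$.

Insert \eqref{lin} into \eqref{en}. The coupling terms $B^*z:\nabla v$ and
$-z\cdot B\nabla v$ cancel. Since $\Div v=0$, Lemma \ref{lem1} gives
\[
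\int\mathcal A\nabla v:\nabla v\,dx\ge\mu_4\|(\nabla v)_s\|_2^2
=\frac{\mu_4}2\|\nabla v\|_2^2 .
\]
The terms with $f$ and $g$ are at most $CR(\|\nabla v\|_2+\|z\|_2)$, and the last
term in \eqref{en} is at most $Cm\|\nabla e\|_4^2\le CR^2$. By Young's inequality,
\begin{equation}\label{en2}
E'+\frac{\mu_4}2\|\nabla v\|_2^2+\gamma\|z\|_2^2\le CR^2 .
\end{equation}

\emph{Step 3: conclusion.}
By \eqref{Kpos}, two integrations by parts and \eqref{L4},
\begin{align*}
2a\|\nabla^2e\|_2^2&\le\int K\nabla\partial_ke:\nabla\partial_ke\,dx\\
&=\int(z+e)\cdot\Delta e\,dx-\int(\partial_kK)\nabla e:\nabla\partial_ke\,dx\\
&\le C(\|z\|_2+R)\|\nabla^2e\|_2 .
\end{align*}
Since also $\|Jw\|_2^2\le CE\le CR^2$, it follows that
\[
\|w\|_{H^{1/2}}^2=\|(v,\nabla e)\|_{H^1}^2
\le C\big(\|\nabla v\|_2^2+\|z\|_2^2+R^2\big).
\]
Moreover,
$\|w\|_2^2\le\|w\|_{H^{-1/2}}\|w\|_{H^{1/2}}\le CE^{1/2}\|w\|_{H^{1/2}}$.
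Thus \eqref{en2} yields, for some $\kappa>0$ depending only on the coefficients,
\[
E'+2\kappa\|w\|_{H^{1/2}}^2\le Cm\|w\|_2^2+Cm^2E
\le\kappa\|w\|_{H^{1/2}}^2+Cm^2E .
\]
As $m^2\in L^1(0,T)$, Gronwall's inequality gives \eqref{stab}.
\end{proof}

\section{Appendix: proof of Lemma \ref{lem1}}

\begin{proof}[\textbf{Proof of Lemma \ref{lem1}}]
For any $2\times2$ matrix $M$, the definition of $\sigma^L$ and \eqref{parodi}
give
\begin{align*}
\sigma^L:M={}&\mu_1(d\cdot Ad)(d\cdot M_sd)+\mu_4A:M_s
+(\mu_5+\mu_6)Ad\cdot M_sd\\
&+\lambda_2Ad\cdot M_ad+N\cdot(\lambda_1M_ad-\lambda_2M_sd).
\end{align*}
The vectors $N=\gamma P(h+\lambda_2Ad)$ and $B(d)M$ are orthogonal to $d$. Hence
the last term equals
\[
\lambda_1N\cdot B(d)M
=-Ph\cdot B(d)M-\lambda_2Ad\cdot M_ad
+\frac{\lambda_2^2}{\lambda_1}Ad\cdot PM_sd .
\]
Expanding $P=I-d\otimes d$ in the final term, we obtain
$\sigma^L:M=\mathcal A(d)\nabla u:M-Ph\cdot B(d)M$, where $\mathcal A(d)$ is
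defined by
\begin{align*}
\mathcal A(d)M':M={}&\mu_4M'_s:M_s
+\Big(\mu_1-\frac{\lambda_2^2}{\lambda_1}\Big)(d\cdot M'_sd)(d\cdot M_sd)\\
&+\Big(\mu_5+\mu_6+\frac{\lambda_2^2}{\lambda_1}\Big)M'_sd\cdot M_sd .
\end{align*}
For $M'=M$ the last two terms are nonnegative by \eqref{diss}.
\end{proof}

\end{document}
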